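\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm,enumitem,hyperref}

\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\jag}{\mathrm{jag}}
\newcommand{\ddeg}{\mathrm{ddeg}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{The expected jaggedness of order ideals in arbitrary posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan, Haddadan, Hopkins and Moci computed the expected jaggedness of an order ideal of a skew shape under any toggle-symmetric distribution. They asked for a notion of ``balanced'' poset that makes the answer independent of the distribution. We extend their formula to all finite posets, using the inverse of a Cartan matrix in place of the distance to the antidiagonal. Our main result is a converse, with no hypothesis on the poset: the expected jaggedness is independent of the distribution if and only if the poset is a minuscule heap in which every outward corner has displacement zero. We also prove that the connected posets with the analogous property for $q$-toggle-symmetric distributions, for all $q>0$, are exactly the minuscule posets.
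\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Take a chain of two elements, and place four incomparable elements below it and four above it. The resulting poset has $33$ order ideals. The \emph{jaggedness} $\jag(I)$ of an order ideal $I$ is the number of elements that can be toggled in or out of $I$, that is, added or removed so that the result is still an order ideal. Its average over all $33$ ideals is $132/33=4$. Its average over the five ideals that are unions of ranks is $(4+5+2+5+4)/5=4$ again.

Both averages are taken over \emph{toggle-symmetric} distributions: each element is as likely to be toggleable in as to be toggleable out. In fact every toggle-symmetric distribution gives the answer $4$ for this poset. Which posets behave this way? For skew shapes there is the following theorem, which extends a computation from Brill--Noether theory \cite{CLPT}.

\begin{thm}[Chan--Haddadan--Hopkins--Moci \cite{CHHM}]\label{t:chhm}
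For a connected skew shape of height $M$ and width $N$, and any toggle-symmetric distribution $\mu$,
\[\EE_\mu(\jag)=\frac{2MN}{M+N}\Big(1+\sum_c \pm\Big(1-\frac{x_c}{M}-\frac{y_c}{N}\Big)\PP_\mu(c)\Big).\]
The sum is over the outward corners $c$, located at $(x_c,y_c)$. The sign is $+$ on the northwest border and $-$ on the southeast border, and $\PP_\mu(c)$ is the probability that the boundary path of the ideal uses both edges of $c$.
\end{thm}

So the expectation does not depend on $\mu$ when all outward corners lie on the antidiagonal. Such shapes are called balanced. The fourth open question of \cite{CHHM} asks for an extension of Theorem~\ref{t:chhm} to more posets, and for a general notion of balanced poset. We answer both parts for all finite posets. The diagonals of a skew shape are replaced by the following structure.

\begin{definition}\label{d:coloring}
A \emph{coloring} of a finite poset $P$ is a simple graph $\Gamma$ together with a partition of $P$ into nonempty sets $P_i$, indexed by the vertices (\emph{colors}) of $\Gamma$, such that:
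\begin{enumerate}[label=(C\arabic*)]
\item $P_i\cup P_j$ is a chain whenever $i$ and $j$ are equal or adjacent;
\item the two elements of a cover relation have adjacent colors;
\item between two consecutive elements of $P_i$ there are exactly two elements whose colors are adjacent to $i$.
\end{enumerate}
\end{definition}

These are Stembridge's conditions for the heap of a minuscule element of a simply laced Weyl group \cite{Stem}. Every poset has at least one coloring, the \emph{discrete} one, in which each element has its own color and $\Gamma$ is the Hasse diagram. Shifted shapes, minuscule posets and Proctor's $d$-complete posets \cite{Pr99} come with coarser ones.

\begin{thm}\label{t:formula}
Let $P$ be a finite poset with a coloring $\Gamma$, and let $\omega\in\RR^\Gamma$. For every toggle-symmetric distribution $\mu$,
\begin{equation}\label{e:formula}
\EE_\mu(\jag)=2\Big(\lambda\cdot\omega+\sum_c\delta(c)\,\EE_\mu(\eps_c)+(\lambda-C\omega)\cdot\EE_\mu(h)\Big).
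\end{equation}
\end{thm}

\noindent The notation is as follows. Let $L_i$ (resp.\ $H_i$) be the set of elements below (resp.\ above) all of $P_i$ whose colors are adjacent to $i$.
\begin{itemize}
\item The \emph{Cartan matrix} $C$ is twice the identity minus the adjacency matrix of $\Gamma$. The vectors $\lambda$ and $h(I)$ have entries $\lambda_i=1-\#L_i$ and $h_i(I)=\#(I\cap P_i)$.
\item The sum is over the \emph{outward corners} $c$. There is a lower corner at each color $i$ with $\#L_i\ge2$, and an upper corner at each color $i$ with $\#H_i\ge 2$.
\item A lower corner has \emph{displacement} $\delta(c)=\omega_i$, and $\eps_c(I)=\max(\#(L_i\setminus I)-1,0)$. An upper corner has displacement $\delta(c)=\#P_i-\omega_i$, and $\eps_c(I)=\max(\#(H_i\cap I)-1,0)$.
\end{itemize}
When $C$ is invertible we take $\omega=C^{-1}\lambda$, and the last term of \eqref{e:formula} disappears. For a skew shape colored by diagonals this gives Theorem~\ref{t:chhm}; see \S\ref{s:skew}.

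Call $P$ \emph{balanced} if it has a coloring and a solution of $C\omega=\lambda$ for which every outward corner has displacement zero. The expected jaggedness of a balanced poset is then always $2\lambda\cdot\omega$. Our main theorem says that there is no other way for the expectation to be constant.

\begin{thm}\label{t:main}
A finite poset has the same expected jaggedness under all toggle-symmetric distributions if and only if it is balanced.
\end{thm}

Posets with this property have been studied under the name \emph{tCDE}, introduced by Hopkins \cite{H17} as a strengthening of the CDE property of Reiner, Tenner and Yong \cite{RTY}. The property was known for several families: balanced skew shapes \cite{CHHM}, certain shifted shapes and all minuscule posets \cite{H17}, and root posets of coincidental type \cite{H19}. Defant, Hopkins, Poznanovi\'c and Propp \cite{DHPP} developed the method further, and Adenbaum, Daugherty and Mayers \cite{ADM} computed the dimensions of the associated spaces of statistics for various diagrams. To our knowledge, no structural description of all tCDE posets was known.

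The closest earlier work is Rush's uniform proof for minuscule posets \cite{Rush}, which obtains the expectation from the squared length of a weight. Our proof of Theorem~\ref{t:formula} is his argument with the boundary terms retained. The main new work is the ``only if'' direction of Theorem~\ref{t:main}, where the coloring has to be built from nothing but the constancy of an expectation.

Balanced posets do not form a short list: every poset is an induced subposet of one (Example~\ref{x:wild}). This changes when a parameter is added. Following \cite{DHPP,HLL}, a distribution is \emph{$q$-toggle-symmetric} if each element is $q$ times as likely to be toggleable in as to be toggleable out. The connected \emph{minuscule posets} are the rectangles, the shifted staircases, the double-tailed diamonds, and two posets of types $E_6$ and $E_7$.

\begin{thm}\label{t:q}
For a connected poset $P$ the following are equivalent:
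\begin{enumerate}[label=(\roman*)]
\item for every $q>0$, all $q$-toggle-symmetric distributions give the same expected jaggedness;
\item this holds for more than $\#P$ values of $q>0$;
\item $P$ is minuscule.
\end{enumerate}
\end{thm}

The implication (iii)$\Rightarrow$(i) is due to \cite[\S5]{DHPP}; see also \cite{HLL}. We prove (ii)$\Rightarrow$(iii). The result is in the spirit of Proctor's characterization of minuscule posets by a linear system attached to the cardinality of an ideal \cite{Pr86}.

Section~\ref{s:weights} sets up notation, Sections~\ref{s:formula}--\ref{s:q} prove the three theorems in order, and Section~\ref{s:open} lists open questions. Here is a small instance of Theorem~\ref{t:formula} that is not a shape.

\begin{example}
Let $P$ consist of a root covered by three leaves, colored discretely. Listing the root first, $\lambda=(1,0,0,0)$ and $\omega=C^{-1}\lambda=(2,1,1,1)$. There is one outward corner, an upper corner at the root, and its displacement is $-1$. Under the uniform distribution on the nine ideals, $\EE(\eps_c)=5/9$, so $\EE(\jag)=2(2-5/9)=26/9$. This agrees with the fact that the lattice of ideals has $13$ cover relations.
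\end{example}

\section{Toggle-symmetric distributions and weightings}\label{s:weights}

All posets are finite and nonempty, and $\J(P)$ is the set of order ideals of $P$. The indicator functions $\T_p^+,\T_p^-$ on $\J(P)$ record whether $p$ can be toggled in, respectively out. Put $\ddeg=\sum_p\T_p^-$. A toggle-symmetric distribution satisfies $\EE(\T_p^+)=\EE(\T_p^-)$ for all $p$, and so $\EE(\jag)=2\EE(\ddeg)$. The uniform distribution is toggle-symmetric, by the bijection $I\mapsto I\cup\{p\}$.

A \emph{weighting} of $P$ is a choice of real numbers $a_p,b_p$ with $a_p+b_p=1$ for each $p\in P$. Put
\[F=\sum_{p\in P}\big(a_p\T_p^++b_p\T_p^-\big).\]
Then for every toggle-symmetric $\mu$,
\begin{equation}\label{e:EF}
\EE_\mu(F)=\EE_\mu(\ddeg).
\end{equation}
We call the weighting \emph{flat} if $F$ is constant. The next lemma is a standard reformulation; compare \cite{H17,DHPP}.

\begin{lemma}\label{l:flat}
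All toggle-symmetric distributions give the same expected jaggedness if and only if $P$ has a flat weighting.
\end{lemma}

\begin{proof}
One direction is \eqref{e:EF}. For the other, let $\nu\in\RR^{\J(P)}$ be orthogonal to $1$ and to all $\T_p^+-\T_p^-$. Adding a small multiple of $\nu$ to the uniform distribution gives another toggle-symmetric distribution, so $\nu$ is orthogonal to $\ddeg$. Hence $\ddeg+\sum_pa_p(\T_p^+-\T_p^-)$ is constant for some $a_p$. Set $b_p=1-a_p$.
\end{proof}

Write $D(p)$ and $U(p)$ for the sets of lower and upper covers of $p$. For a nonempty antichain $X$, let $X^\downarrow$ and $X^\uparrow$ be its sets of common lower covers and common upper covers. A \emph{roof} of $X$ is an element $t$ with $D(t)=X$, and a \emph{floor} of $X$ is an element $s$ with $U(s)=X$. For $S\subseteq P$ write $a(S)=\sum_{p\in S}a_p$ and $b(S)=\sum_{p\in S}b_p$, and put
\[\alpha(X)=a(\{\text{roofs of }X\}),\qquad\beta(X)=b(\{\text{floors of }X\}).\]
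Reversing the order and complementing ideals exchanges $\T^+$ with $\T^-$, $a$ with $b$, and roofs with floors. So every statement below has a \emph{dual}.

\begin{lemma}\label{l:coeff}
The function $F$ is constant if and only if, for all antichains $X$ with $\#X\ge2$ and all $p\in P$,
\begin{align}
\alpha(X)&=(-1)^{\#X+1}\,b(X^\downarrow),\label{e:X}\\
\alpha(\{p\})&=a_p-b_p+b(D(p)).\label{e:p}
\end{align}
In that case, dually, $\beta(X)=(-1)^{\#X+1}a(X^\uparrow)$ and $\beta(\{p\})=b_p-a_p+a(U(p))$.
\end{lemma}

\begin{proof}
For an antichain $X$, possibly empty, let $\chi_X$ be the indicator function of the event $X\subseteq I$. These functions form a basis of $\RR^{\J(P)}$, by triangularity. We have
\[\T_p^+=\chi_{D(p)}-\chi_{\{p\}},\qquad \T_p^-=\chi_{\{p\}}+\sum_{\emptyset\ne X\subseteq U(p)}(-1)^{\#X}\chi_X.\]
The equations say that the coefficient of $\chi_X$ in $F$ vanishes for each $X\neq\emptyset$.
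\end{proof}

This proof does not use the relation $a_p+b_p=1$, a fact we will need in Section~\ref{s:q}.

\section{The expected jaggedness in colored posets}\label{s:formula}

Fix a coloring of $P$ and a vector $\omega\in\RR^\Gamma$. Define a weighting by
\begin{equation}\label{e:omega}
a_p=\omega_i-k+1,\qquad b_p=k-\omega_i\qquad\text{if $p$ is the $k$th smallest element of $P_i$.}
\end{equation}
For each color put $\eps_i^L(I)=\max(\#(L_i\setminus I)-1,0)$ and $\eps_i^H(I)=\max(\#(H_i\cap I)-1,0)$. These vanish identically unless there is a corresponding corner at $i$. Finally put $n(I)=\lambda-Ch(I)$.

\begin{lemma}\label{l:n}
We have $n_i=\sum_{p\in P_i}(\T_p^+-\T_p^-)-\eps_i^L+\eps_i^H$. Moreover $n_i(I)=1$ if an element of color $i$ can be toggled in to $I$.
\end{lemma}

\begin{proof}
Call an element a \emph{neighbor} if its color is adjacent to $i$. Then $n_i$ equals $1-\#L_i-2h_i$ plus the number of neighbors in $I$. By (C1) and (C3), the neighbors consist of $L_i$, two elements in each gap of the chain $P_i$, and $H_i$. By (C2), all covers of elements of $P_i$ are neighbors.

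If $h_i=0$, then $n_i=1-\#(L_i\setminus I)$, and $\min P_i$ can be toggled in exactly when $L_i\subseteq I$. If $h_i=\#P_i$, then $n_i=\#(H_i\cap I)-1$, and $\max P_i$ can be toggled out exactly when $H_i\cap I=\emptyset$. Otherwise let $p<p'$ be the consecutive elements of $P_i$ with $p\in I$ and $p'\notin I$, and suppose $I$ contains $k$ of the two neighbors between them. Then $n_i=k-1$ and $\eps_i^L=\eps_i^H=0$. Also $p'$ can be toggled in exactly when $k=2$, and $p$ can be toggled out exactly when $k=0$. In each case both claims follow.
\end{proof}

\begin{prop}\label{p:identity}
For the weighting \eqref{e:omega}, we have $F=\lambda\cdot\omega+\sum_c\delta(c)\eps_c+(\lambda-C\omega)\cdot h$.
\end{prop}

\begin{proof}
Toggling in an element of color $i$ changes $h\cdot Ch-2\lambda\cdot h$ by $2-2n_i=0$. So $h\cdot Ch=2\lambda\cdot h$ for every ideal, and therefore
\[(\omega-h)\cdot n=\lambda\cdot\omega+(\lambda-C\omega)\cdot h.\]
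Now expand the left side by Lemma~\ref{l:n}. If $p\in P_i$ can be toggled in, then $\omega_i-h_i=a_p$. If it can be toggled out, then $\omega_i-h_i=-b_p$. If $\eps_i^L\neq0$ then $h_i=0$, and if $\eps_i^H\ne0$ then $h_i=\#P_i$. Hence the left side is $F-\sum_c\delta(c)\eps_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:formula}]
Take expectations in Proposition~\ref{p:identity} and use \eqref{e:EF}.
\end{proof}

\subsection{Recovering the formula for skew shapes}\label{s:skew}

Place a connected skew shape in a rectangle with northwest vertex $(0,0)$ and southeast vertex $(M,N)$. Its northwest border is a lattice path through points $(x_i,y_i)$, $0\le i\le M+N$, from $(M,0)$ to $(0,N)$. For $0<i<M+N$, let $P_i$ be the diagonal of boxes starting at $(x_i,y_i)$. This is a coloring in which $\Gamma$ is a path, so $C$ is invertible. The sets $L_i$ and $H_i$ are the lower covers of $\min P_i$ and the upper covers of $\max P_i$. Thus our outward corners are those of Theorem~\ref{t:chhm}, and $\EE_\mu(\eps_c)=\PP_\mu(c)$.

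Put $K=MN/(M+N)$ and $\omega_i=K(1-x_i/M-y_i/N)$, so that $\omega_0=\omega_{M+N}=0$. A north step of the border increases $\omega_i$ by $N/(M+N)$, and an east step decreases it by $M/(M+N)$. So $(C\omega)_i$ is $1$, $0$ or $-1$ according as $\min P_i$ has $0$, $1$ or $2$ lower covers. That is, $C\omega=\lambda$. Moreover
\[\lambda\cdot\omega=\omega\cdot C\omega=\sum_{i=1}^{M+N}(\omega_i-\omega_{i-1})^2=K.\]
An upper corner at color $i$ occurs at $(x,y)=(x_i+\#P_i,\,y_i+\#P_i)$, and has displacement $\#P_i-\omega_i=K(x/M+y/N-1)$. So \eqref{e:formula} specializes to Theorem~\ref{t:chhm}.

\section{Posets with constant expected jaggedness}\label{s:main}

In this section we prove Theorem~\ref{t:main}. Fix a flat weighting of a poset $P$. We first derive inequalities on the weights. We use them to show that nonzero weights meet branchings of the Hasse diagram only in diamonds, and we then join the diamonds into color classes.

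\subsection{Inequalities}

All of our inequalities come from applying \eqref{e:EF} to a subposet.

\begin{lemma}\label{l:pos}
If $S$ is a nonempty set of roofs of $X$, then $a(S)\ge\theta(1-b(X))$ for some $\theta\in[\frac12,1)$. Dually, if $S$ is a nonempty set of floors of $X$, then $b(S)\ge\theta(1-a(X))$ for some $\theta\in[\frac12,1)$.
\end{lemma}

\begin{proof}
Let $I_0$ be the ideal generated by $X$, and let $S'$ be the set of minimal elements of $P\setminus I_0$ that are not in $S$. Let $R$ consist of the elements of $P\setminus I_0$ that are not weakly above any element of $S'$. The minimal elements of $R$ are those of $S$. Let $F_R$ be the function $F$ for the poset $R$ with the restricted weighting.

For $J\in\J(R)$, the set $I_0\cup J$ is an ideal of $P$. The elements that can be toggled in to it are those of $S'$ and those that can be toggled in to $J$ within $R$. Its maximal elements are those of $J$ if $J\ne\emptyset$, and those of $X$ if $J=\emptyset$. Since $F(I_0\cup J)=F(I_0)$, we get $F_R(J)=a(S)+b(X)$ for $J\neq\emptyset$, while $F_R(\emptyset)=a(S)$.

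Now choose $J\in\J(R)$ uniformly, and let $\theta=\PP(J\ne\emptyset)\in[\frac12,1)$. By \eqref{e:EF} for $R$,
\[a(S)+\theta\, b(X)=\EE(F_R)=\EE(\ddeg)\ge\theta.\qedhere\]
\end{proof}

\begin{lemma}\label{l:ineq}
Let $X$ be a nonempty antichain. Let $s\ne s'$ be elements, and let $W$ be their set of common upper covers.
\begin{enumerate}[label=(\alph*)]
\item If $S$ is a nonempty set of floors of $X$ and $b(S)\le0$, then $a(X)+b(S)\ge1$. The inequality is strict if $b(S)<0$.
\item If $s$ and $s'$ are floors of $X$, then $a(X)+b_s+b_{s'}\ge1$.
\item If $a(W)>0$, then $a(W)+b_s+b_{s'}<1$.
\item If $X$ has more than one floor, then $a(X)\le0$ and every floor $p$ of $X$ has $b_p>0$.
\item If $\beta(X)<0$, then $\beta(Y)\le0$ for every antichain $Y\supsetneq X$.
\item If $a(W)>0$ and $d\notin\{s,s'\}$ is a lower cover of an element of $W$, then $a(W\cap U(d))\le0$.
\item If $\#W\ge2$, then $a_p\le0$ for some $p\in W$.
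\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lemma~\ref{l:pos} forces $a(X)\ge1$, and then $b(S)\ge\theta(1-a(X))\ge1-a(X)$. If $b(S)<0$, then $a(X)>1$ and the last inequality is strict.

(b) If $a(X)\le1$, apply Lemma~\ref{l:pos} to $\{s\}$ and to $\{s'\}$ and use $\theta\ge\frac12$. If $a(X)>1$, apply it to $\{s,s'\}$ and use $\theta<1$.

(c) By Lemma~\ref{l:coeff}, $\beta(\{s,s'\})=-a(W)<0$. Applying (a) to the floors of $\{s,s'\}$ gives $a_s+a_{s'}-a(W)>1$, which is the claim.

(d) Two floors of $X$ have $W=X$, so (b) and (c) force $a(X)\le0$. Now apply Lemma~\ref{l:pos} to each floor.

(e) By (d), $X$ has a single floor $s$, and by (a), $a(X)+b_s>1$. If $s'$ is a floor of $Y$, then $W=X$, and (c) gives $b_{s'}<0$.

(f) We have $\beta(\{s,s'\})=-a(W)<0$ and $\beta(\{s,s',d\})=a(W\cap U(d))$. Apply (e).

(g) Suppose $a_p>0$ for all $p\in W$. By (f), every element of $W$ is a roof of $\{s,s'\}$. The dual of (b) then gives $b_s+b_{s'}+a(W)\ge1$, contradicting (c).
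\end{proof}

For the rest of this section, the labels (a)--(g) refer to this lemma. Part (d) shows that floors cannot cancel: if $\beta(X)=0$, then every floor $p$ of $X$ has $b_p=0$. It also shows that $X$ has at most one floor if $\beta(X)<0$ or $a(X)>0$. The dual statements hold for roofs.

\subsection{Diamonds}

Call an antichain $X$ with $\#X\ge2$ \emph{active} if it has a roof $t$ with $a_t\ne0$ or a floor $s$ with $b_s\neq0$. Equivalently, $\alpha(X)$ and $\beta(X)$ are not both zero. Call $X$ a \emph{diamond} if $\#X=2$, it has exactly one floor $s$ and exactly one roof $t$, and $a_t=-b_s\ne0$.

\begin{lemma}\label{l:pair}
An active pair $X$ that lies in no larger active antichain is a diamond.
\end{lemma}

\begin{proof}
By \eqref{e:X}, $\alpha(X)=-b(X^\downarrow)=-\beta(X)$, so both are nonzero. Suppose $X$ has more than one floor. By (b) and (d), $\beta(X)>0$ and $a(X)+\beta(X)\ge1$. Then $\alpha(X)<0$, so $b(X)+\alpha(X)>1$ by the dual of (a). Adding these gives $2>2$. So the floor is unique, and dually so is the roof.
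\end{proof}

\begin{prop}\label{p:diamond}
Every active antichain is a diamond.
\end{prop}

\begin{proof}
By Lemma~\ref{l:pair} it suffices to rule out active antichains with at least three elements. Suppose one exists, and choose one, $A$, that generates an ideal of maximum size. Every active antichain generating a larger ideal is then a diamond, by Lemma~\ref{l:pair}. In particular $A$ lies in no larger active antichain, so \eqref{e:X} gives $\alpha(A)=\pm\beta(A)\ne0$. Fix a roof $t$ and a floor $s$ of $A$ with $a_t\ne0$ and $b_s\ne0$. The choice of $A$ has the following consequence.
\begin{itemize}
\item[$(*)$] If $b_p\ne0$ and $p$ has an upper cover that is $\ge t$, then either $\#U(p)=1$, or $U(p)$ is a diamond with floor $p$.
\end{itemize}
In particular, if $u\in A$ and $b_u\ne0$, then $U(u)=\{t\}$ or $U(u)=\{t,e\}$ for some $e$. In the second case, $u$ is the only element $p\in\{t,e\}^\downarrow$ with $b_p\neq0$.

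\smallskip\noindent\emph{Step 1: some $u\in A$ has $b_u>0$.}
Suppose not. Then $a_p\ge1$ for all $p\in A$, and $\alpha(X)\ge0$ for all nonempty $X\subseteq A$ by Lemma~\ref{l:pos}. Take distinct $w,w',w''\in A$. If $s$ were the only common lower cover of $w$ and $w'$, then \eqref{e:X} would give $\alpha(\{w,w'\})=-b_s$ and $\alpha(\{w,w',w''\})=b_s$, and one of these is negative. So there is another common lower cover $s'$. But $\{w,w'\}\subseteq\{s,s'\}^\uparrow\subseteq A$, contradicting (g).

\smallskip\noindent\emph{Step 2: $\#A=3$ and $a_t=b_s<0$.}
Take $u\in A$ with $b_u>0$. There is $v\in A\setminus\{u\}$ such that $t$ is the only $p\in\{u,v\}^\uparrow$ with $a_p\neq0$. For otherwise $U(u)=\{t,e\}$ with $a_e\neq0$ and $A\subseteq D(e)$. Then $e$ is a second roof of $A$ and $b(A)=b_u>0$, contradicting the dual of (d).

Lemma~\ref{l:coeff} now gives $\beta(X)=(-1)^{\#X+1}a_t$ whenever $\{u,v\}\subseteq X\subseteq A$. By (e), this forces $a_t<0$ and $\#A=3$. Put $g=-a_t>0$. Then $\beta(A)=-g$, so $s$ is the only floor of $A$ and $b_s=-g$. By (a) and its dual,
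\begin{equation}\label{e:g}
a(A)>1+g,\qquad b(A)>1+g,\qquad\text{and hence}\quad g<\tfrac12.
\end{equation}
Note also that if $p,p'\in A$ are distinct and $b_p,b_{p'}\neq0$, then $t$ is their only common upper cover, so $\beta(\{p,p'\})=g$.

\smallskip\noindent\emph{Step 3: the weights on $A$.}
Suppose $b$ is nonzero on all of $A$. Then all three pairs in $A$ have floors. Choose $p\in A$ with $a_p>0$. The floors of the two pairs containing $p$ have $p$ as their only common upper cover, and $s$ is a third lower cover of $p$. This contradicts (f).

So we may relabel $A=\{u,v,w\}$ with $b_w=0$ and $b_u\ge b_v$. By \eqref{e:g}, $b_u+b_v>1+g$ and $a_u+a_v>g$. We claim that $b_u\ge1$. This is clear if $b_v=0$. If $b_v\ne0$, then $\{u,v\}$ has a floor, and (g) applied to this floor and $s$ gives $a_u=\min(a_u,a_v)\le0$. The claim follows, and hence $a_v>0$.

Next, $\beta(\{u,p\})>0$ for $p\in\{v,w\}$. Indeed, this number is $-a(\{u,p\}^\uparrow)$, which is either $g$, or $g-a_e$ with $U(u)=\{t,e\}$. In the second case the dual of (c), applied to $t$ and $e$, gives $g-a_e>b_u-1\ge0$. Let $s'$ be a floor of $\{u,v\}$ and $s''$ a floor of $\{u,w\}$.

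Since $a_u+a_v>0$ and $a_v>0$, part (f) gives $D(v)=\{s,s'\}$. So $\{v,w\}^\downarrow=\{s\}$ and $\alpha(\{v,w\})=g$. In particular $\{v,w\}$ has a roof $e'$. If $b_v=0$, Lemma~\ref{l:pos} would give $g\ge\frac12$, so $b_v\neq0$. Therefore $\beta(\{u,v\})=g$, and $b_{s'}=g$ by (d). Also $U(v)=\{t,e'\}$ by $(*)$, so $\{v\}$ has no roof. Now \eqref{e:p} at $v$ reads $0=a_v-b_v-g+g$. Thus $a_v=\frac12$, and $a_u+a_w>0$ by \eqref{e:g}.

The numbers $\beta(\{s,s'\})=-(a_u+a_v)$ and $\beta(\{s,s''\})=-(a_u+a_w)$ are negative, so these pairs have floors $z'$ and $z''$. The only common upper cover of $z'$ and $z''$ is $s$, and $a_s=1+g>0$. By (f), $D(s)=\{z',z''\}$. So $\{s,s',s''\}$ has no floor, and $a_u=\beta(\{s,s',s''\})=0$. We have shown that
\[b_u=1,\qquad b_v=\tfrac12,\qquad b_w=0.\]

\noindent\emph{Step 4: the contradiction.}
Applied to $s$ and $s''$, part (f) gives $D(w)=\{s,s''\}$ and part (c) gives $b_{s''}<g$. By (d), $b_{s''}=\beta(\{u,w\})>0$. Hence
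\[\eta:=\alpha(\{u,w\})=g-b_{s''}\]
satisfies $0<\eta<g$. So $\{u,w\}$ has a roof $e$. By $(*)$ we have $U(u)=\{t,e\}$, and thus $a_e=\eta$.

Let $f$ and $f'$ be the roofs of the diamonds $U(u)=\{t,e\}$ and $U(v)=\{t,e'\}$. Then $a_f=-1$, and the weights $b_f=2$, $b_t=1+g$ and $b_e=1-\eta$ are nonzero. Equation \eqref{e:p} gives
\[\alpha(\{e\})=2\eta\neq0,\qquad\alpha(\{f\})=g-\eta-1\ne0.\]
So $\{e\}$ has a roof $e_1$, and $\{f\}$ has a roof. By $(*)$, the sets $U(t)=\{f,f'\}$ and $U(e)=\{f,e_1\}$ are diamonds. They are distinct, since $f'$ has two lower covers and $e_1$ has one. Their roofs and the roof of $\{f\}$ are three different upper covers of $f$. This contradicts $(*)$.
\end{proof}

\subsection{From diamonds to colors}

Every diamond turns out to have two tails of equal length, as in Proctor's $d$-complete posets \cite{Pr99}.

\begin{lemma}\label{l:tails}
Let $\{u,v\}$ be a diamond with floor $s_1$ and roof $t_1$. For some $m\geq1$ there are chains $s_m\lessdot\dots\lessdot s_1$ and $t_1\lessdot\dots\lessdot t_m$ such that:
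\begin{itemize}
\item for $j<m$, $s_{j+1}$ is the only floor of $\{s_j\}$ and $t_{j+1}$ is the only roof of $\{t_j\}$;
\item $a_{t_j}=-b_{s_j}\neq0$ for all $j$;
\item $\beta(\{s_m\})=\alpha(\{t_m\})=0$.
\end{itemize}
\end{lemma}

\begin{proof}
By duality assume $b_{s_1}>0$, so $a_{t_1}<0$. By the dual of (a), $a_{t_1}+b_u+b_v=1+\kappa$ with $\kappa>0$. Then $b_{s_1}+a_u+a_v=1-\kappa$.

Suppose we have found $s_j$ with $b_{s_j}+a(U(s_j))=1-\kappa$. Lemma~\ref{l:coeff} gives $a_{s_j}+\beta(\{s_j\})=1-\kappa<1$, that is, $\beta(\{s_j\})=b_{s_j}-\kappa$. If $\{s_j\}$ has a floor, then $\beta(\{s_j\})>0$ by (a), and the floor is unique by (b) and (d). Call it $s_{j+1}$. It satisfies $b_{s_{j+1}}+a(U(s_{j+1}))=1-\kappa$, so we may repeat. The process stops at some $s_m$ for which $\{s_m\}$ has no floor. Then $b_{s_m}=\kappa$, and so $b_{s_j}=(m+1-j)\kappa$.

Now suppose we have found $t_j$ with $a_{t_j}=-(m+1-j)\kappa$ and $a_{t_j}+b(D(t_j))=1+\kappa$, as is the case for $j=1$. By \eqref{e:p}, $\alpha(\{t_j\})=-(m-j)\kappa$. For $j=m$ this is zero. For $j<m$ it is negative, so $\{t_j\}$ has a unique roof $t_{j+1}$, and this roof satisfies the same two equations with $j+1$ in place of $j$.
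\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
A balanced poset has constant expected jaggedness by Theorem~\ref{t:formula}. Conversely, suppose the expected jaggedness is constant, and fix a flat weighting by Lemma~\ref{l:flat}.

\smallskip\noindent\emph{The coloring.}
Write $p\to p'$ if $(p,p')=(s_j,t_j)$ for some diamond and some $j$ in Lemma~\ref{l:tails}. The element $p$ determines the diamond and $j$: move up from $p$ until reaching an element with two upper covers, which is $s_1$. Dually, $p'$ determines them. So $P$ splits into maximal sequences $p\to p'\to p''\to\cdots$, possibly of a single element. These chains are our color classes. Two elements of one class never form a cover relation. Join two colors in $\Gamma$ if there is a cover relation between their classes. Then (C2) holds.

If $p\to p'$, then $U(p)\cup D(p')$ has exactly two elements, both between $p$ and $p'$. It is the diamond itself if $j=1$, and $\{s_{j-1},t_{j-1}\}$ if $j>1$. We claim:
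\begin{itemize}
\item[$(\dagger)$] If $p\to p'$ and $p\lessdot r\in P_k$, then the elements of $P_k$ between $p$ and $p'$ lie in $U(p)\cup D(p')$, and the largest of them is covered by $p'$.
\end{itemize}
For $j=1$, the only elements between $p$ and $p'$ are the two incomparable elements of the diamond, so $r$ is the only one in $P_k$. For $j>1$, all elements between $p$ and $p'$ lie in the interval $[s_{j-1},t_{j-1}]$, and $r=s_{j-1}\to t_{j-1}$. This proves $(\dagger)$.

For a cover relation $p\lessdot r$ with $p\in P_i$ and $r\in P_k$, let
\[Z(p,r)=\{x\in P_i: x>p\}\cup\{x\in P_k: x\ge r\}.\]
We show by downward induction on $p$ that $Z(p,r)$ is a chain with least element $r$, in which every change of color is a cover relation of $P$. This is clear if $p=\max P_i$. Otherwise let $p\to p'$, and let $r'$ be the largest element of $P_k$ below $p'$. By $(\dagger)$, $r'\lessdot p'$. So $Z(p,r)$ consists of the elements of $P_k$ from $r$ to $r'$, followed by $Z(r',p')$, and induction applies.

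The dual argument handles the remaining elements of $P_i\cup P_k$. We conclude:
\begin{itemize}
\item[$(\ddagger)$] If $i$ and $k$ are adjacent, then $P_i\cup P_k$ is a chain in which every change of color is a cover relation of $P$.
\end{itemize}
This gives (C1). For (C3), let $p\to p'$ in $P_i$, and suppose an adjacent color $k$ occurs between $p$ and $p'$. By $(\ddagger)$ its first occurrence covers $p$, so by $(\dagger)$ all its occurrences there lie in $U(p)\cup D(p')$. Conversely, both elements of this set have colors adjacent to $i$. So (C3) holds.

\smallskip\noindent\emph{The displacements.}
Put $\omega_i=a_{\min P_i}$. If $p\to p'$, then $a_{p'}=-b_p=a_p-1$. So our weighting is the weighting \eqref{e:omega} attached to $\omega$. A lower corner at $i$ has displacement $a_{\min P_i}$, and an upper corner has displacement $b_{\max P_i}$.

Let $t=\min P_i$ and suppose $a_t\ne0$. We show that $\#L_i\le1$. If $\#D(t)\geq2$, then $D(t)$ is a diamond by Proposition~\ref{p:diamond}, and its floor precedes $t$ in $P_i$, which is impossible. If $D(t)=\emptyset$, then $L_i=\emptyset$. So let $D(t)=\{d\}$. By $(\ddagger)$, $L_i$ consists of $d$ and the smaller elements of the same color as $d$. If there are any such smaller elements, then $d=t_j$ for some diamond, in the notation of Lemma~\ref{l:tails}. For $j<m$ this gives $t=t_{j+1}$, contradicting $t=\min P_i$. For $j=m$ it gives $\alpha(\{d\})=0$, so $a_t=0$ by the dual of (d), again a contradiction. Hence $L_i=\{d\}$.

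So every lower corner has displacement zero, and dually so does every upper corner. Proposition~\ref{p:identity} now says that $(\lambda-C\omega)\cdot h$ is constant. Adding the elements of $P$ one at a time shows that $C\omega=\lambda$. Thus $P$ is balanced.
\end{proof}

\subsection{Consequences}

To decide whether a poset is balanced, one need not search through colorings or list its ideals.

\begin{cor}\label{c:test}
A poset is balanced if and only if it has a weighting such that \eqref{e:p} holds for all $p$, $b_p=0$ whenever $\#U(p)\ge3$, $a_p=0$ whenever $\#D(p)\ge3$, and $\alpha(X)+\beta(X)=0$ for all two-element antichains $X$. This is a system of $O(\#P)$ nontrivial linear equations.
\end{cor}

\begin{proof}
A flat weighting satisfies these conditions by Lemma~\ref{l:coeff} and Proposition~\ref{p:diamond}. Conversely, they imply \eqref{e:X} and \eqref{e:p}. Apply Lemma~\ref{l:flat} and Theorem~\ref{t:main}.
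\end{proof}

For skew shapes our notion agrees with that of \cite{CHHM}.

\begin{cor}
A connected skew shape has constant expected jaggedness if and only if all of its outward corners lie on the antidiagonal.
\end{cor}

\begin{proof}
One direction is Theorem~\ref{t:chhm}. For the other, take a flat weighting. Consecutive boxes $p<p'$ of a diagonal are the only floor and the only roof of a pair, so $a_{p'}=-b_p$ by \eqref{e:X}. Hence the weighting has the form \eqref{e:omega} for the coloring by diagonals. At an outward corner, the pair $L_i$ has a roof but no floor, or the pair $H_i$ has a floor but no roof. So \eqref{e:X} makes the displacement zero. Proposition~\ref{p:identity} then gives $C\omega=\lambda$, so $\omega$ is the vector computed in \S\ref{s:skew}.
\end{proof}

Striker \cite{Str} showed that the uniform distribution on any rowmotion orbit is toggle-symmetric. So in a balanced poset, the antichain cardinality $\ddeg$ has average $\lambda\cdot\omega$ on every orbit. The next example shows how many such posets there are.

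\begin{example}\label{x:wild}
Let $Q$ be any poset. Replace each $x\in Q$ by a chain $x^-\lessdot x^+$, with $x^+\lessdot y^-$ whenever $x\lessdot y$. Attach four new minimal elements below each $x^-$ and four new maximal elements above each $x^+$. Color the result discretely, and let $\omega$ be $0$ at each $x^-$, $1$ at each $x^+$, and $\frac12$ at the new elements.

Then $C\omega$ and $\lambda$ both equal $1$ at the minimal elements, $-3-\#D(x)$ at $x^-$, and $0$ elsewhere. The lower corners are at the $x^-$ and the upper corners are at the $x^+$, so all displacements vanish. Thus $Q$ is an induced subposet of a balanced poset with $10\,\#Q$ elements and expected jaggedness $4\,\#Q$. When $Q$ is a point, this is the poset that opens Section~\ref{s:intro}.
\end{example}

\section{The expected jaggedness under \texorpdfstring{$q$}{q}-toggle-symmetric distributions}\label{s:q}

We now prove Theorem~\ref{t:q}. A $q$-toggle-symmetric distribution satisfies $\EE(\jag)=(1+q)\EE(\ddeg)$. For minuscule $P$ and any $q>0$, all such distributions give the same value of $\EE(\ddeg)$ \cite[\S5]{DHPP}, \cite{HLL}. This is (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial. For the rest of the section, assume that $P$ is connected and satisfies (ii). Our plan is to show that $P$ is determined by a tree at its bottom, much like the top trees of \cite{Pr99}, and then to list the possible trees.

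\begin{lemma}\label{l:series}
There are $a_p\in\QQ[[q]]$ such that \eqref{e:X} and \eqref{e:p} hold with $b_p=1-qa_p$.
\end{lemma}

\begin{proof}
The distribution proportional to $q^{-\#I}$ is $q$-toggle-symmetric and has full support. As in Lemma~\ref{l:flat}, $\ddeg$ therefore lies in the span of $1$ and the $\T_p^+-q\T_p^-$, for more than $\#P$ values of $q$. Form the matrix with these $\#P+2$ functions as columns. Its minors of size $\#P+2$ are polynomials in $q$ of degree at most $\#P$, so they vanish identically.

The functions $1$ and $\T_p^+=\chi_{D(p)}-\chi_{\{p\}}$ are linearly independent, by triangularity. So Cramer's rule gives $a_p\in\QQ(q)$, with no pole at $q=0$, such that $\ddeg+\sum_pa_p(\T_p^+-q\T_p^-)$ is constant. Apply Lemma~\ref{l:coeff}.
\end{proof}

\begin{lemma}\label{l:local}
Every element has at most two upper covers and at most two lower covers. A pair that has a floor or a roof has exactly one of each. The poset $P$ has a least element and is ranked. Moreover $a_p(0)=1-\#D(p)$.
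\end{lemma}

\begin{proof}
At $q=0$, equation \eqref{e:p} gives $a_p(0)=1-\#D(p)$ by downward induction. Then \eqref{e:X} becomes
\[(\#X-1)\cdot\#\{\text{roofs of }X\}=(-1)^{\#X}\,\#X^\downarrow.\]
For $\#X=3$ both sides must vanish, so no element has three upper covers. It follows that no $X$ with $\#X\ge3$ has a roof, and that each pair has as many roofs as floors. If a pair had two roofs, they would form a pair with two floors, hence with two roofs, and so on forever. This proves the first two claims.

Thus any two lower covers of an element have a common lower cover. By the usual induction, each element lies above a unique minimal element, and all saturated chains between the two have the same length. Since $P$ is connected, the third claim follows.
\end{proof}

Call the roofs of $\{p\}$ the \emph{children} of $p$, and let $k_p$ be their number. If $u$ is a child of $p$, then \eqref{e:p} at $u$ reads
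\begin{equation}\label{e:child}
\alpha(\{u\})=(1+q)a_u-qa_p.
\end{equation}
By downward induction, $a_u=qa_p(1+O(q))$. An element that is not a child has $a_p(0)=\pm1$, so every $a_p$ is nonzero. Define
\begin{equation}\label{e:sigma}
\sigma_p=a_p-q^{-1}\alpha(\{p\})=a_p\,(1-k_p+O(q)).
\end{equation}
By \eqref{e:child}, $\sigma_u=\sigma_p$ if $u$ is the only child of $p$. If a pair $\{u,v\}$ has floor $s$ and roof $t$, then \eqref{e:X} and \eqref{e:p} give
\begin{equation}\label{e:roof}
a_t=-1+qa_s,\qquad\sigma_t=a_u+a_v-a_s.
\end{equation}
Combining \eqref{e:sigma} and \eqref{e:roof}, we obtain two rules for such a roof $t$:
\begin{enumerate}[label=(R\arabic*)]
\item $k_t=2+\#D(s)-\#D(u)-\#D(v)$;
\item if $\sigma_t=O(q^j)$, then $t$ has a chain of $j$ successive children above it.
\end{enumerate}
The first is obtained by setting $q=0$. For the second, note that along a chain of only children $\sigma$ is unchanged, while the order of vanishing of $a$ goes up by one at each step.

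The child relation splits $P$ into trees, whose roots are the least element and the roofs of pairs. Each tree is a chain, or a chain that forks once into two chains. Indeed, two children of one element are both covered by their roof, which is not a child. And an element with an upper cover that is not a child has at most one child, which again has such an upper cover. Call the tree containing the least element the \emph{trunk}.

\begin{lemma}\label{l:trunk}
Two connected posets that satisfy (ii) and have isomorphic trunks are isomorphic.
\end{lemma}

\begin{proof}
The equations \eqref{e:p} for elements of the trunk involve only weights on the trunk. They are triangular modulo $q$, so they determine those weights.

Next we show that the tree with root $t$, and the weights on it, are determined by $a_t$ and $\sigma_t$. Given $a_p$ and $\sigma_p$, we read off $k_p$ from \eqref{e:sigma}. If $k_p=1$, the child $u$ has $a_u=q(a_p-\sigma_p)$ and $\sigma_u=\sigma_p$, and we continue. Suppose $k_p=2$, with branches of $k$ and $l$ elements, and write $[k]=1+q+\dots+q^{k-1}$. Solving \eqref{e:child}, the $j$th element of the first branch has weight $q^ja_p[k+1-j]/[k+1]$, and similarly for the second. Hence
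\[\frac{\sigma_p}{a_p}=-1+\frac{q^k}{[k+1]}+\frac{q^l}{[l+1]},\]
and this determines the unordered pair $\{k,l\}$.

Finally, let $Q_r$ be the union of the trees whose roots have rank at most $r$. It contains all elements of rank at most $r$, and $Q_0$ is the trunk. The roots of rank $r+1$ are the roofs of the pairs $U(s)$ with $s$ of rank $r-1$, and \eqref{e:roof} gives their values of $a$ and $\sigma$. So the weighted poset $Q_r$ determines the weighted poset $Q_{r+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:q}]
A trunk that forks has \emph{type} $(e;k,l)$ if it consists of a chain of $e$ elements followed by branches $u_1,\dots,u_k$ and $v_1,\dots,v_l$, where $1\le k\le l$. The trunks of minuscule posets are as follows:
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
chain & rectangle & shifted staircase & double-tailed diamond & $E_6$ & $E_7$\\\hline
chain & $(1;k,l)$ & $(2;1,l)$ & $(e;1,1)$ & $(3;1,2)$ & $(4;1,2)$
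\end{tabular}
\end{center}
These posets satisfy (ii). By Lemma~\ref{l:trunk} it suffices to exclude all other types. In each case we find an element with three upper covers, contradicting Lemma~\ref{l:local}.

Let $t$ be the roof of $\{u_1,v_1\}$. The weight $a$ at the fork is $O(q^{e-1})$, so $\sigma_t=O(q^{e-1})$. By (R2) there are successive children $t=x_{0,0}\lessdot x_{1,0}\lessdot\dots\lessdot x_{e-1,0}$. Below, whenever $U(x_{i-1,j-1})=\{x_{i-1,j},x_{i,j-1}\}$, we write $x_{i,j}$ for the roof of this pair.

\emph{Case $e\ge2$, $k\ge2$.} The element $t$ is covered by $x_{1,0}$ and by the roofs of $U(u_1)$ and $U(v_1)$.

\emph{Case $e\ge3$, $k=1$, $l\ge3$.} Let $x_{0,1}$ and $x_{0,2}$ be the roofs of $U(v_1)$ and $U(v_2)$. By (R1), $x_{1,1}$ has a child. It is also covered by $x_{2,1}$ and $x_{1,2}$.

\emph{Case $e\ge5$, $k=1$, $l=2$.} Let $x_{0,1}$ be the roof of $U(v_1)$. As before $x_{1,1}$ has a child, which we now call $x_{1,2}$. This defines $x_{i,1}$ and $x_{i,2}$ for $1\le i\le4$. Modulo $q^2$, the weights $a$ at $x_{2,1}$, $x_{1,2}$ and $x_{1,1}$ are $-1$, $-q$ and $-1-q$. So $\sigma=O(q^2)$ at $x_{2,2}$ by \eqref{e:roof}, and (R2) gives successive children $x_{2,2}\lessdot x_{2,3}\lessdot x_{2,4}$. By (R1), $x_{3,3}$ has a child. It is also covered by $x_{3,4}$ and $x_{4,3}$.
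\end{proof}

\section{Open questions}\label{s:open}

\begin{enumerate}
\item Theorem~\ref{t:main} characterizes balanced posets but does not list them. In Example~\ref{x:wild}, arbitrary posets enter through relations $p\lessdot p'$ with $b_p=a_{p'}=0$. Is there an explicit list of the pieces left after cutting a balanced poset at all elements where $a$ or $b$ vanishes?

\item What is the analogue of Theorem~\ref{t:main} for one fixed $q\neq1$? If $q$ is transcendental, the proof of Lemma~\ref{l:series} still applies, so the only connected examples are minuscule. For algebraic $q$ there can be others, such as a root covered by $k$ leaves at $q=1/(k-1)$.

\item A poset that is not balanced can still have the same expected jaggedness under all of the distributions that \cite{CHHM} builds from $P$-partitions, or on all rowmotion orbits. Trapezoids are the motivating case \cite{H19}. Can these larger classes be characterized?
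\end{enumerate}

\end{document}
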